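# Demuth's theorem below Martin-Löf randomness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bienvenu and Porter proved that every noncomputable set truth-table reducible to a Schnorr random is Turing equivalent to a computably random set. We strengthen this to the full truth-table form of Demuth's theorem for Schnorr randomness, and we extend Demuth's theorem to partial computable randomness. We then show that it fails for Kolmogorov–Loveland randomness: some KL-random set truth-table computes a noncomputable set that computes no complex set.

## 1. Introduction

We identify subsets of $\omega$ with points of $2^\omega$. The Martin-Löf, Kolmogorov–Loveland, partial computably, computably and Schnorr random sets form the classes
$$\mathsf{MLR}\subseteq\mathsf{KLR}\subseteq\mathsf{PCR}\subseteq\mathsf{CR}\subseteq\mathsf{SR}.$$

### Previous results

Let $y\le_{tt}x$ be noncomputable.

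* Demuth [D] proved that if $x\in\mathsf{MLR}$, then $y\le_{tt}z\le_T y$ for some $z\in\mathsf{MLR}$.
* Bienvenu and Porter [BP] proved that if $x\in\mathsf{SR}$, then $y\equiv_T z$ for some $z\in\mathsf{CR}$. They also showed that $z\le_T y$ cannot be improved to $z\le_{wtt}y$ in either theorem.

The second result loses Demuth's conclusion $y\le_{tt}z$. For Martin-Löf randomness that conclusion comes from choosing a random preimage, and Rute [R] showed that Schnorr randoms need not have Schnorr random preimages.

The proof in [BP] relies on the fact that every high degree contains a computably random set [NST]. It does not extend to $\mathsf{PCR}$, because some high degree contains no member of $\mathsf{PCR}$ [FGSW].

For $\mathsf{KLR}$, even the separation from $\mathsf{MLR}$ was proved only in November 2026, by Liu and Meng [LM]. Kjos-Hanssen [K] strengthened it: for each $A$ of hyperimmune degree, some KL-random is not Schnorr random relative to $A$. To my knowledge, Demuth's theorem has remained undecided for both $\mathsf{PCR}$ and $\mathsf{KLR}$.

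### New results

**Theorem A.** *Let $x\in\mathsf{SR}$ and let $y\le_{tt}x$ be noncomputable.*

(a) *There is $z\in\mathsf{SR}$ with $y\le_{tt}z\le_T y$.*

(b) *There is $z\in\mathsf{CR}$ with $y\le_{wtt}z\le_T y$.*

(c) *These conclusions cannot in general be combined: some Schnorr random is not tt-reducible to any computably random set.*

**Theorem B.** *If $x\in\mathsf{PCR}$ and $y\le_{tt}x$ is noncomputable, then there is $z\in\mathsf{PCR}$ with $y\le_{wtt}z\le_T y$.*

Let $C$ denote plain Kolmogorov complexity. A set $z$ is *complex* if $C(z{\upharpoonright}n)\ge h(n)$ for all $n$, for some computable order (nondecreasing unbounded function) $h$.

**Theorem C.** *There are $x\in\mathsf{KLR}$ and a noncomputable $y\le_{tt}x$ such that $y$ computes no complex set. In particular, $y$ computes no KL-random set.*

Thus the Turing-degree form of Demuth's theorem holds for four of the five classes above and fails for $\mathsf{KLR}$. By Demuth's theorem, the set $x$ in Theorem C is not Martin-Löf random. So Theorem C also strengthens the Liu–Meng separation, which our proof does not assume.

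## 2. Preliminaries

Let $\lambda$ be the fair-coin measure. A tt-functional is a total Turing functional $\Phi$, and $\lambda_\Phi$ is its image measure. A function is *dominant* if it eventually exceeds each computable function.

A *monotone strategy* is a partial computable $a:2^{<\omega}\to\mathbb Q\cap[-1,1]$. If the bit after $\sigma$ is $\beta$, its capital is multiplied by $1+(-1)^\beta a(\sigma)$. It *succeeds* on $z$ if it is defined along $z$ and its capital is unbounded. We have $z\in\mathsf{PCR}$ if no monotone strategy succeeds on $z$, and $z\in\mathsf{CR}$ if no total one does.

A *KL-strategy* computes from the answers so far both an unread position and a stake. We have $z\in\mathsf{KLR}$ if none succeeds on $z$. By the standard savings trick, in all three definitions one may require the capital to tend to infinity.

We use the following known facts.

* **(F1)** If $\Phi$ is total and $y$ is Martin-Löf random for $\lambda_\Phi$, then $y=\Phi(x')$ for some $x'\in\mathsf{MLR}$ (Shen; [BP, Theorem 3.5]).
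* **(F2)** Fix an integer $c\ge1$. Then $z\in\mathsf{SR}$ iff, for every computable sequence of clopen sets $T_k$ with $\lambda(T_k)\le2^{-ck}$, $z$ lies in only finitely many $T_k$. This is the total Solovay test characterization [DH], with terms grouped.
* **(F3)** Every nonempty $\Pi^0_1$ class in $2^\omega$ has a hyperimmune-free member, that is, one that computes only computably bounded functions (Jockusch–Soare; see [DH]).
* **(F4)** The even or the odd half of a KL-random set is Martin-Löf random [MMNRS, Theorem 12]. Hence KL-random sets are complex.

For a test $(U_k)$, let $U_k[t]$ be a computable increasing clopen approximation to $U_k$ that depends only on the first $t$ bits.

**A reduction for Theorems A(a), A(b) and B.** Write $y=\Phi(x)$ with $\Phi$ total, and put $\mu=\lambda_\Phi$. If $y$ is $\mu$-Martin-Löf random, then (F1) and Demuth's theorem give $z\in\mathsf{MLR}$ with $y\le_{tt}z\le_Ty$, and we are done. So we may assume that
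$$y\in\bigcap_kU_k\quad\text{for some $\mu$-Martin-Löf test }(U_k).\tag{1}$$

Then $y$ computes the function $g_0(k)=\min\{t:y\in U_k[t]\}$, which is dominant, as in [NST]. Indeed, if a computable $p$ satisfied $p(k)\ge g_0(k)$ infinitely often, then $x$ would lie in infinitely many of the sets $\Phi^{-1}(U_k[p(k)])$, contrary to (F2).

## 3. The truth-table form for Schnorr randomness

### Proof of Theorem A(a)

We replace $\Phi$ by a functional with computable conditional probabilities. The relevance of such maps to Schnorr randomness is pointed out in [R].

For $|\sigma|=n$, let $p(\sigma,\beta)=\mu(\sigma\beta)/\mu(\sigma)$, or $1/2$ if $\mu(\sigma)=0$. These are computable rationals. Computably partition $\{0,1\}^{n+2}$ into nonempty sets $B(\sigma,0)$ and $B(\sigma,1)$ with
$$|B(\sigma,\beta)|\ge(2^{n+2}-2)\,p(\sigma,\beta).$$

The tt-functional $\Psi$ cuts its input into words of lengths $2,3,4,\dots$. Having output $\sigma$, it outputs the bit $\beta$ for which the next word lies in $B(\sigma,\beta)$. Since $\prod_{n\ge0}(1-2^{-n-1})>1/4$, we have $\lambda_\Psi\ge\mu/4$.

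For $v\in2^\omega$, let $\lambda_v$ be the measure under which the words are independent and word $n$ is uniform on $B(v{\upharpoonright}n,v(n))$. Its support is $\Psi^{-1}(v)$. For clopen $T$, the rational $\lambda_v(T)$ is computable from $T$ and a prefix of $v$ of computable length. Checking on cylinders gives
$$\int\lambda_v(T)\,d\lambda_\Psi(v)=\lambda(T).$$

Let $(T_k)$ be a computable sequence of clopen sets with $\lambda(T_k)\le4^{-k}$. By Markov's inequality, the clopen set $\{v:\lambda_v(T_k)>2^{-k}\}$ has $\lambda_\Psi$-measure at most $2^{-k}$. Its preimage under $\Phi$ therefore has measure at most $2^{2-k}$. Since $x\in\mathsf{SR}$,
$$\lambda_y(T_k)\le2^{-k}\quad\text{for almost all }k.\tag{2}$$

For $k\ge e+3$, let $E_{e,k}$ be the clopen set output by program $e$ on input $k$, provided it appears within $g_0(k)$ steps and has $\lambda_y$-measure at most $2^{-k}$. Otherwise let $E_{e,k}=\varnothing$. The open set $E=\bigcup E_{e,k}$ has $\lambda_y(E)\le1/2$. The tails of this union are effectively small, so $\lambda_y([\tau]\setminus E)$ is $y$-computable uniformly in $\tau$.

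Hence $y$ computes a set $z$ with $\lambda_y([z{\upharpoonright}n]\setminus E)>0$ for every $n$. Then $\Psi(z)=y$ and $z\notin E$. By (2) and the dominance of $g_0$, every sequence $(T_k)$ as above has $T_k\subseteq E$ for almost all $k$. So $z\in\mathsf{SR}$. ∎

### Proof of Theorem A(c)

Let $\Omega$ be a left-c.e. Martin-Löf random real, with increasing approximations $\Omega_t$. Let $s(j)$ be the least $t$ with $\Omega_t{\upharpoonright}j=\Omega{\upharpoonright}j$. The function $s$ is nondecreasing, and it is dominant by (F2). List the tt-functionals, noneffectively, as $\Psi_0,\Psi_1,\dots$. Partition the odd numbers into infinite computable sets $N_0,N_1,\dots$.

Fix $i$. We construct computable sequences $m_k$, $J_k$, $E^i_k$, starting with $m_0=0$. Given $m_k$, search for a nonempty finite set $J_k\subseteq N_i\cap[k,\infty)$, lying beyond the previous ones, and an event $E^i_k$ depending only on the positions in $J_k$, such that
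$$\lambda(E^i_k)\ge\tfrac1{16},\qquad \lambda(\Psi_i^{-1}E^i_k\mid\sigma)\le\tfrac12\quad\text{whenever }|\sigma|=m_k.$$
Then choose $m_{k+1}>m_k$ so that $z{\upharpoonright}m_{k+1}$ determines $\Psi_i(z)$ up to and including position $\max J_k$.

To see that the search succeeds, take $|J_k|=L$ large. At least half of the assignments to $J_k$ have $\lambda_{\Psi_i}$-probability at most $2^{1-L}$. Put each of these into $E^i_k$ independently with probability $1/4$. Then $\lambda(E_k^i)$ has mean at least $1/8$ and variance at most $2^{-L}$. Each of the conditional probabilities has mean at most $1/4$ and variance at most $2^{m_k+1-L}$. For large $L$, Chebyshev's inequality gives a suitable event.

Define a random set $x$ by placing $\Omega$ on the even positions and fair bits on the odd positions, conditioned on all the events $E^i_{s(j)}$ with $i\le j$. Distinct events here use disjoint positions, so this is a product measure.

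Let $(T_n)$ be computable and clopen with $\lambda(T_n)\le2^{-6n}$, where $T_n$ depends on the first $l(n)$ bits and $l$ is computable. By Markov's inequality and the randomness of $\Omega$, the section of $T_n$ at $\Omega$ has measure at most $2^{-5n}$ for almost all $n$. Also $s(\lfloor\sqrt n\rfloor)\ge l(n)$ for large $n$, so at most $n$ imposed events involve the first $l(n)$ positions. Thus, for large $n$,
$$\Pr(x\in T_n)\le16^n2^{-5n}=2^{-n}.$$
There are countably many such tests, so $x\in\mathsf{SR}$ almost surely. Fix such an $x$ satisfying all the imposed events.

Suppose $x=\Psi_i(z)$. A gambler who has read $z{\upharpoonright}m_k$ knows $x{\upharpoonright}k$. It can therefore decide whether $k=s(j)$ for some $j$ with $i\le j\le k/2$. This happens for infinitely many $k$. At each such $k$ it stakes everything on $\Psi_i^{-1}E^i_k$, and its capital at least doubles by position $m_{k+1}$. On other inputs it applies the same decidable rule, abstaining if the event has conditional measure zero. This strategy is total, so $z\notin\mathsf{CR}$. ∎

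## 4. Partial computable randomness

A dominant function need not bound the running time of a partial strategy. We first extract a stronger function from $x$. We then code $y$ without using any value of that function too early.

**Lemma 1.** *Suppose that $x\in\mathsf{PCR}$ and that (1) holds. There is $g\le_Ty$ such that, for every partial computable $\psi$ with $\psi(g{\upharpoonright}m,y{\upharpoonright}m)$ defined for all $m$,*
$$\psi(g{\upharpoonright}m,y{\upharpoonright}m)<g(m)\quad\text{for almost all }m.$$

*Proof.* Choose a strictly increasing computable $u$ such that $v{\upharpoonright}u(t)$ determines $\Phi(v){\upharpoonright}t$. For $v\in2^\omega$ define, for as long as possible,
$$\ell_0=0,\qquad g_v(m)=\min\{t>\ell_m:\Phi(v)\in U_{\ell_m+2m}[t]\},\qquad \ell_{m+1}=u(g_v(m)).$$
The function $g=g_x$ is total and $y$-computable. Whether $\ell_m=n$ is decidable from $v{\upharpoonright}n$. If $\ell_m=n$, that prefix also determines $g_v{\upharpoonright}m$ and $\Phi(v){\upharpoonright}m$.

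Given $\psi$, let $d_m$ be the following partial martingale. It holds $2^{-m-1}$ until it reaches a prefix $\sigma$ of its input $v$ with $|\sigma|=\ell_m$. It then computes
$$t=\psi(g_v{\upharpoonright}m,\Phi(v){\upharpoonright}m),\qquad T=\Phi^{-1}(U_{|\sigma|+2m}[t]).$$
The set $T$ is clopen and $\lambda(T\mid\sigma)\le4^{-m}$. If this conditional measure is positive, put $d_m(\tau)=2^{-m-1}\lambda(T\mid\tau)/\lambda(T\mid\sigma)$ for $\tau\succeq\sigma$. Otherwise $d_m$ stays constant.

Since $\ell_m\ge m$, the sum $1+\sum_md_m$ is a positive, rational-valued, partial computable martingale. Its bets are defined all along $x$. If $\psi(g{\upharpoonright}m,y{\upharpoonright}m)\ge g(m)$, then $x\in T$, so $d_m$ reaches at least $2^{m-1}$ on $x$. As $x\in\mathsf{PCR}$, this happens for only finitely many $m$. ∎

The next proof adapts Kučera's leftmost/rightmost coding.

**Lemma 2.** *For any set $y$ and function $g\le_Ty$, there is $z$ with $y\le_{wtt}z\le_Ty$ such that:*

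(i) *$z{\upharpoonright}m$ is uniformly computable from $g{\upharpoonright}m$ and $y{\upharpoonright}m$;*

(ii) *if a monotone strategy $a$ is defined along $z$, and $a(z{\upharpoonright}m)$ halts within $g(m)$ steps for almost all $m$, then its capital on $z$ does not tend to infinity.*

*Proof.* Let $a_0,a_1,\dots$ list the programs for monotone strategies, each repeated infinitely often. Divide the positions into consecutive blocks, block $n$ having length $n+3$.

Player $i$ follows $a_i$ from block $i$ onwards. It *dies* at the first position $m$ in those blocks at which $a_i(z{\upharpoonright}m)$ fails to halt within $g(m)$ steps. It owns $p_i=2^{i+2}+1$ accounts, each initially holding $2^{-i-1}/p_i$. In block $n$ it uses only account $n\bmod p_i$. The total initial balance of all accounts is $1$.

*Messages.* Block $n$ carries a bit $\beta_n$. Write $n+1=2^j(2l+1)$. If $j=0$, let $\beta_n=y(l)$. If $j>0$, let $\beta_n$ report whether player $j-1$ died before block $n$.

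Let $I_n$ be the set of $i\le n$ not reported dead in a block before $n$. Reports on $i$ occur every $p_i-1$ blocks. Hence no $i\in I_n$ died in a block numbered at most $n-p_i$. So all computations affecting its current account have converged. The balance $w_i$ of that account at the start of block $n$ is therefore computable from the preceding part of $z$, without $g$. Put
$$W=\sum_{i\in I_n}w_i,\qquad\theta=W+2^{-n}.$$

*Construction.* At each position $m$ of block $n$, first use $g(m)$ to update which players are dead. Set the current account of each dead $i\in I_n$ to zero. The living players then place their bets. Put $z(m)=\beta_n$ if this outcome leaves the sum of the current accounts of $I_n$ at most $\theta$. Otherwise put $z(m)=1-\beta_n$.

By fairness, this sum never exceeds $\theta$. So the total of all accounts grows by at most $2^{-n}$ in block $n$. Both that total and $\theta$ are therefore always at most $3$. Property (i) and $z\le_Ty$ are immediate from the construction.

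For (ii), some player $i$ following $a$ never dies. The product of its balances is a positive constant times the product of all its betting factors since block $i$. This product is at most $3^{p_i}$, which proves (ii).

*Decoding.* Suppose we know $\beta_0,\dots,\beta_{n-1}$ and the part $\sigma$ of $z$ before block $n$. We can compute $I_n$, the $w_i$, and $\theta$. Define
$$S(\tau)=\sum_{i\in I_n}w_i\prod_{j<|\tau|}\Bigl(1+(-1)^{\tau(j)}a_i\bigl(\sigma(\tau{\upharpoonright}j)\bigr)\Bigr),$$
where a summand involving a divergent computation counts as $0$. Then $S$ is a lower semicomputable supermartingale with initial value $W$.

Call a word $\tau$ of length $n+3$ *$\beta$-certified* if $S((\tau{\upharpoonright}j)\beta)>\theta$ whenever $\tau(j)\ne\beta$. This is a c.e. property. Block $n$ of $z$ is $\beta_n$-certified, because $S$ bounds the sum used in the construction.

No word is certified for both bits. Otherwise all $n+3$ strings branching off it would have $S>\theta$, giving $W\ge\theta(1-2^{-n-3})$. That would mean $2^{-n}\le3\cdot2^{-n-3}$, which is false.

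So we recover $\beta_n$ by waiting for a certificate, reading $z$ only to the end of block $n$. Hence $y\le_{wtt}z$. ∎

**Proof of Theorem A(b).** Apply Lemma 2 with $g=g_0$. For a total strategy, the maximum running time on strings of length $m$ is computable and hence dominated by $g_0$. By (ii), $z\in\mathsf{CR}$. ∎

**Proof of Theorem B.** Apply Lemma 2 with the function $g$ from Lemma 1. Let $a$ be defined along $z$. By (i), the running time of $a(z{\upharpoonright}m)$ is a partial computable function of $(g{\upharpoonright}m,y{\upharpoonright}m)$, defined for every $m$. By Lemma 1 it is eventually below $g(m)$. By (ii), $z\in\mathsf{PCR}$. ∎

## 5. Failure for Kolmogorov–Loveland randomness

We build a computable tree of parity constraints. Each path of finite cost yields a KL-random $x$ that tt-computes the times at which the constraints on the path appear. We then choose the path so that this set of times computes no complex set.

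Three ideas come from Liu and Meng [LM], who build on work of Petrović: parity constraints on disjoint blocks, their invisibility to a gambler who reads too little, and one division of the runs into two types that serves for all stages. The compactness argument in §5.5 is in the spirit of Lu Liu [L], and the use of a budget resembles the forcing in [CGM]. No result of these papers is assumed.

### 5.1 Two types of runs

Enumerate the partial computable KL-strategies and run them in steps $t=1,2,\dots$, with at most one bet per step. By slowing them down, assume that at step $t$ only strategies $e<t$ act and only positions below $t$ are read.

A *run* is a pair $(e,x)$. Let $R_t$ be the set of positions it has read by the end of step $t$, and let $R=\bigcup_tR_t$. Let $\mathcal F_t$ be the $\sigma$-algebra generated by $e$ and the answers received by step $t$. Its atoms have the form $\{e\}\times Q$, where $Q$ is a subcube fixing exactly the positions in $R_t$. Let $\mathcal F$ be generated by all the $\mathcal F_t$.

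Let $P$ give $e$ probability $2^{-e-1}$ and, independently, give $x$ the law $\lambda$. We identify a Borel set $B\subseteq\mathcal P(\omega)$ with the event $R\in B$.

A *scale* is a computable function $f$ with $f(n)>n$. Put
$$A(n,m)=\{R:[n,m)\subseteq R\},\qquad A_f(n)=A(n,f(n)).$$
A finite Borel measure $\pi$ on $\mathcal P(\omega)$ is *tame* if for every $\eta>0$ there is a scale $f$ with $\pi(A_f(n))\le\eta$ for all $n$. Enlarging $f$ shrinks $A_f(n)$, so finite sums of tame measures are tame.

**Lemma 3.** *There is a Borel set $Z\subseteq\mathcal P(\omega)$ such that*

(a) *the measure $B\mapsto P(B\setminus Z)$ is tame;*

(b) *$\liminf_nP(Z\setminus A_f(n))=0$ for every scale $f$.*

*Proof.* Let $\gamma=\inf_f\limsup_nP(A_f(n))$, where $f$ ranges over scales. For each $\varepsilon>0$ we first find a scale $f_\varepsilon$ and a set $Z_\varepsilon$ with
$$P(Z_\varepsilon)<\gamma+\varepsilon,\qquad P(A_{f_\varepsilon}(n)\setminus Z_\varepsilon)<6\varepsilon\quad\text{for all }n.\tag{3}$$

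Choose $f$ and $n_0$ with $P(A_f(n))<\gamma+\varepsilon$ for $n\ge n_0$. Fix a rational $q\in(\gamma-\varepsilon,\gamma)$. The set
$$N=\{n\ge n_0:P(A_f(n))>q\}$$
is infinite and c.e. For $n\in N$, find $t$ such that the event $B_n=\{[n,f(n))\subseteq R_t\}$ has probability above $q$. Then $P(A_f(n)\setminus B_n)<2\varepsilon$, and the numbers $P(B_n\cap B_{n'})$ are computable rationals.

Suppose that for every $k$ there were $n,n'\ge k$ in $N$ with $P(B_n\cap B_{n'})<q-4\varepsilon$. Search for such a pair and put $f'(k)=\max(f(n),f(n'))$. Then $f'$ is a scale with $A_{f'}(k)\subseteq A_f(n)\cap A_f(n')$. So $P(A_{f'}(k))<q$ for every $k$, contradicting $q<\gamma$.

Hence there is $k$ such that $P(A_f(n)\cap A_f(n'))>\gamma-5\varepsilon$ for all $n,n'\ge k$ in $N$. Fix one such $n'$ and put $Z_\varepsilon=A_f(n')$. Let $f_\varepsilon(m)=f(n)$, where $n$ is the first enumerated element of $N$ with $n\ge\max(m,k)$. This gives (3).

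Now take any $\varepsilon,\varepsilon'>0$ and any scale $f$, and put $f'=\max(f,f_\varepsilon,f_{\varepsilon'})$. For infinitely many $n$, the set $A=A_{f'}(n)$ has $P(A)>\gamma-\min(\varepsilon,\varepsilon')$. For these $n$, (3) gives
$$P(Z_\varepsilon\setminus A)<8\varepsilon,\qquad P(Z_\varepsilon\triangle A)<14\varepsilon,$$
and likewise for $\varepsilon'$. Thus $P(Z_\varepsilon\triangle Z_{\varepsilon'})<14(\varepsilon+\varepsilon')$.

As $\varepsilon\to0$, the sets $Z_\varepsilon$ therefore converge in measure to a Borel set $Z$, with $P(Z\triangle Z_\varepsilon)\le14\varepsilon$. Then $P(A_{f_\varepsilon}(n)\setminus Z)<20\varepsilon$ for all $n$, and $P(Z\setminus A_f(n))<22\varepsilon$ for infinitely many $n$. ∎

Fix this set $Z$.

### 5.2 Parity blocks

A *block* $b$ of rank $r\ge1$ consists of a finite interval, a partition of it into nonempty subintervals $I_v$ indexed by $v\in\mathbb F_2^r$, and a *syndrome* $s\in\mathbb F_2^r$. The $I_v$ are its *cells*. Put
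$$[b]=\Bigl\{x:\sum_v\Bigl(\sum_{i\in I_v}x(i)\Bigr)v=s\Bigr\}.$$

A set of positions *exposes* $b$ if it contains at least half of the cells. If it does not, then more than half of the vectors $v$ have a position of $I_v$ outside the set, and these vectors span $\mathbb F_2^r$. Therefore
$$\lambda(Q\cap[b])=2^{-r}\lambda(Q)\tag{4}$$
for every subcube $Q$ whose fixed positions do not expose $b$.

Let $F$ be a finite or infinite sequence of blocks on disjoint intervals. Let $\nu_F$ be the product measure that is uniform on the solutions within each block and fair elsewhere. Define $P_F$ like $P$, with $\nu_F$ in place of $\lambda$. For finite $F$, the measure $P_F$ is bounded by a constant multiple of $P$. So Lemma 3 also holds for $P_F$, with the same $Z$.

Write $FD$ for concatenation. Let $\mathrm{Ex}(D)$ be the set of $R$ that expose at least one block of $D$.

**Lemma 4.** *The measures $P_F$ and $P_{FD}$ agree on all $\mathcal F$-measurable events disjoint from $\mathrm{Ex}(D)$. In particular, $P_F(\mathrm{Ex}(D))=P_{FD}(\mathrm{Ex}(D))$. Here $D$ may be infinite.*

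*Proof.* Let $H_t$ be the event $R_t\notin\mathrm{Ex}(D)$. By (4) and the product structure, the two measures agree on each atom of $\mathcal F_t$ inside $H_t$. For $B\in\mathcal F_u$, the events $B\cap H_t$ decrease to $B\setminus\mathrm{Ex}(D)$. Hence the restrictions of the two measures to the complement of $\mathrm{Ex}(D)$ agree on the algebra $\bigcup_u\mathcal F_u$, and so on $\mathcal F$. ∎

### 5.3 The tree

A *node* will be a sequence $F=(b_1,\dots,b_j)$ of blocks with *birth times* $t_1<\dots<t_j$. We put $t_0=0$, and the interval of $b_i$ will lie in $[t_{i-1},t_i)$. Consequently,
$$\text{extending $F$ does not change the law of }(e,x{\upharpoonright}t_j).\tag{5}$$

For a sequence $D$ of such blocks, let $\mathrm{Tm}(D)$ be the event that each block of $D$ is read *on time*, meaning completely by its birth time. If $D$ is nonempty, then $\mathrm{Tm}(D)\subseteq\mathrm{Ex}(D)$.

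Call a bet at step $t$ on a position of $b_i$ *void* if $t>t_i$ and $R_t$ exposes $b_i$. Here $R_t$ includes the position being bet on. Voidness is determined before the answer is seen. Let $M^F_t$ be the capital after step $t$, starting from $1$ and omitting the factors of void bets.

By (4), every non-void bet after step $t_j$ is fair under $P_F$. Thus
$$V(F):=\mathbb E_{P_F}M^F_{t_j}=\mathbb E_{P_F}M^F_t\qquad(t\ge t_j).\tag{6}$$

The root is the empty sequence, and it has $V=1$. We now define the children of a node $F$ of length $j$.

*Requests.* A request is a number $i$ coding a triple $(a,q,n)$, where $a$ is a program index, $q$ is rational, and $n\ge t_j$. Its rank is $r=i+2j+5$. Its cells are $[n_k,n_{k+1})$ for $k<2^r$, where $n_0=n$ and $n_{k+1}=\varphi_a(n_k)$.

The request is *ready* at stage $t>t_j$ if $i<t$, these computations halt within $t$ steps, $n_0<\dots<n_{2^r}\le t$, and
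$$P_F([n_0,n_{2^r})\subseteq R_t)>q.$$
Readiness is decidable and persists. At each stage $t>t_j$ we grant the least ready request not yet granted, if there is one. So every request that becomes ready is eventually granted. A request granted at stage $t$ produces one child $Fb$, born at $t$, whose syndrome is chosen as follows.

*Syndromes.* Let $b_s$ be the candidate block with syndrome $s$. Let $W(F,t)$ be the union of the sets $[b']$ over the children $Fb'$ born before $t$. Call $s$ *admissible* if
$$V(Fb_s)\le(1+2^{-j})V(F),\qquad \nu_{Fb_s}(W(F,t))\le2^{-j-2}.\tag{7}$$

The average of the measures $\nu_{Fb_s}$ is $\nu_F$, and $M^{Fb_s}_t=M^F_t$. By (6), the average of $V(Fb_s)$ is $V(F)$. By Markov's inequality, the first condition in (7) holds for a fraction at least $2^{-j-1}$ of the syndromes. Also
$$\nu_F(W(F,t))\le\sum_i2^{-i-2j-5}=2^{-2j-4},$$
so the second condition fails for a fraction at most $2^{-j-2}$. Hence a fraction at least $2^{-j-2}$ of the syndromes is admissible.

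Among the admissible syndromes, choose the first that maximizes $P_{Fb_s}(\mathrm{Tm}(b_s))$.

All the quantities used are computable rationals. So from $F$ and $t$ we can compute the unique child of $F$ born at $t$, or determine that there is none.

For an infinite path $G$, let $y_G$ be its set of birth times. A node $F$ of length $j$ on $G$ determines the prefix $y_F=y_G{\upharpoonright}(t_j+1)$.

### 5.4 Paths of finite cost

Put $\rho(F)=P_F(Z)$. For nodes $F$ and $FD$ with $D$ nonempty, define the *cost*
$$d(F,D)=P_F(\mathrm{Ex}(D)\triangle Z)+P_{FD}(\mathrm{Ex}(D)\setminus\mathrm{Tm}(D)).$$
By Lemma 4,
$$d(F,D)=2P_F(\mathrm{Ex}(D)\setminus Z)+\rho(F)-P_{FD}(\mathrm{Tm}(D)).\tag{8}$$

**Lemma 5.** *For every node $F$, tame $\pi$ and $\varepsilon>0$, some child $Fb$ satisfies $d(F,b)+\pi(\mathrm{Ex}(b))<\varepsilon$.*

*Proof.* Let $F$ have length $j$, and let $\eta>0$. Choose a scale $f=\varphi_a$ with
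$$\pi(A_f(n))+P_F(A_f(n)\setminus Z)\le\eta\quad\text{for all }n.$$
Choose a rational $q\in(\rho(F)-\eta,\rho(F))$. The right endpoint $m(n)$ of the request $(a,q,n)$ is a computable function of $n\ge t_j$. By Lemma 3(b), some such $n$ has $P_F(A(n,m(n)))>q$. That request is eventually granted.

Write $\mathrm{Ex}$ and $\mathrm{Tm}$ for the events associated with its block. They do not depend on the syndrome. Each cell has the form $[k,f(k))$, and exposure requires half of the cells. So Markov's inequality gives
$$\pi(\mathrm{Ex})+P_F(\mathrm{Ex}\setminus Z)\le2\eta.$$
It follows that $q<P_F(\mathrm{Tm})\le P_F(\mathrm{Ex})\le\rho(F)+2\eta$.

By Lemma 4, the numbers $P_F(\mathrm{Ex})-P_{Fb_s}(\mathrm{Tm})$ are nonnegative. Their average over $s$ is below $3\eta$. The chosen syndrome minimizes this number over a set of density at least $2^{-j-2}$, so its value is at most $3\cdot2^{j+2}\eta$. By (8),
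$$d(F,b)+\pi(\mathrm{Ex})\le(5+3\cdot2^{j+2})\eta.$$
Take $\eta$ small enough. ∎

A *chain* is a finite or infinite sequence of nodes $F_0,F_1,\dots$ with $F_k=F_{k-1}D_k$ and each $D_k$ nonempty. Write $d_k=d(F_{k-1},D_k)$.

**Lemma 6.** (a) *Every chain satisfies*
$$P_{F_k}(Z\setminus\mathrm{Tm}(D_1\cdots D_k))\le d_1+\dots+d_k.$$

(b) *Suppose an infinite chain has union $G$ and $\sum_kd_k<\infty$. Then $P_G$-almost every run either reads all but finitely many blocks of $G$ on time or exposes only finitely many of them.*

*Proof.* (a) We use induction on $k$, the case $k=0$ being trivial. Put $T=\mathrm{Tm}(D_1\cdots D_{k-1})$ and $X=\mathrm{Ex}(D_k)$. The event to be bounded is contained in
$$(Z\setminus X)\cup(X\setminus\mathrm{Tm}(D_k))\cup(X\setminus T).$$
By Lemma 4, $P_{F_k}(Z\setminus X)=P_{F_{k-1}}(Z\setminus X)$. The two measures also agree on $T^c$, by (5), and on $T^c\setminus X$, by Lemma 4. Hence
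$$P_{F_k}(X\setminus T)=P_{F_{k-1}}(X\setminus T)\le P_{F_{k-1}}(X\setminus Z)+P_{F_{k-1}}(Z\setminus T).$$
The three events therefore have total probability at most $d_k+P_{F_{k-1}}(Z\setminus T)$.

(b) Write $G=F_iG_i$, $\delta_i=\sum_{k>i}d_k$ and $\rho^*=\limsup_k\rho(F_k)$. Apply (a) to the chain starting at $F_i$, use (5), and let $k\to\infty$. This gives
$$P_G(\mathrm{Tm}(G_i))\ge\rho^*-\delta_i.$$

Next, split $\mathrm{Ex}(G_i)\setminus Z$ according to the least $k>i$ with $R\in\mathrm{Ex}(D_k)$. By Lemma 4, the $k$th piece has the same probability under $P_{F_i}$ as under $P_{F_{k-1}}$. That probability is at most $d_k$. Hence
$$P_G(\mathrm{Ex}(G_i))=P_{F_i}(\mathrm{Ex}(G_i))\le\rho(F_i)+\delta_i.$$

A run violating the conclusion lies in $\mathrm{Ex}(G_i)\setminus\mathrm{Tm}(G_i)$ for every $i$. This event has probability at most $\rho(F_i)-\rho^*+2\delta_i$, and the limsup of these bounds is $0$. ∎

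**Lemma 7.** *If $G$ is as in Lemma 6(b), then $y_G$ is noncomputable and $y_G\le_{tt}x$ for some $x\in\mathsf{KLR}$.*

*Proof.* Let $G=(b_1,b_2,\dots)$, with birth times $t_j$. By (5) and (7),
$$\mathbb E_{P_G}M^G_{t_j}=V(G{\upharpoonright}j)\le\prod_{i\ge0}(1+2^{-i})<\infty.$$
By Fatou's lemma, $\liminf_jM^G_{t_j}<\infty$ almost surely.

A block that is read on time, or is never exposed, receives no void bet. So by Lemma 6(b), almost every run makes only finitely many void bets. If the true capital of such a run tended to infinity, then so would $M^G_t$. Every strategy has positive weight, so for $\nu_G$-almost every $x$, no strategy has capital tending to infinity. Thus $\nu_G$-almost every $x$ is KL-random.

The set $W_j=W(G{\upharpoonright}j,t_{j+1})$ depends only on the first $t_{j+1}$ bits. By (5) and (7), $\sum_j\nu_G(W_j)\le1/2$. We can therefore fix a KL-random $x$ that lies in every $[b_j]$ and in no $W_j$.

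Consider the following oracle procedure. It starts at the root and outputs $0$ at position $0$. At stage $t\ge1$, it checks whether the current node $F$ has a child $Fb$ born at $t$ such that the oracle lies in $[b]$. If so, it outputs $1$ and moves to that child. Otherwise it outputs $0$. This procedure is total. On oracle $x$ it follows $G$, since $x$ avoids every $W_j$. So $y_G\le_{tt}x$.

Finally, $y_G$ computes $G$. If $y_G$ were computable, then $([b_j])$ would be a computable sequence of clopen sets containing $x$, with $\lambda([b_j])\le2^{-j}$. This contradicts (F2). ∎

### 5.5 Choosing the path

We cannot search effectively for extensions of small cost, because the cost refers to $Z$. Instead we quantify over an effectively compact class of measures that contains the relevant one.

For an integer $L\ge1$, a scale $f$ and a rational $\eta>0$, let $\mathcal K(L,f,\eta)$ be the class of Borel measures $\xi$ on $\mathcal P(\omega)$ that have mass at most $L$ and satisfy $\xi(A_f(n))\le\eta$ for all $n$.

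Code such a measure by interleaving binary expansions of the numbers $\xi([\tau])/L$. The additivity equations and the inequalities are effectively closed conditions. So the codes of members of $\mathcal K(L,f,\eta)$ form a $\Pi^0_1$ class in $2^\omega$. The measure of a clopen set is uniformly computable from a code.

Let $\mathrm{Cof}$ be the family of cofinite sets.

**Lemma 8.** *If $\xi\in\mathcal K(L,f,\eta)$, then $\xi(\mathrm{Cof})\le\eta$. If moreover $\xi$ has a hyperimmune-free code, then $B\mapsto\xi(B\setminus\mathrm{Cof})$ is tame.*

*Proof.* The sets $A(n,\infty)\subseteq A_f(n)$ increase to $\mathrm{Cof}$. This gives the first claim.

Given $\delta>0$, fix a rational $p$ and a number $n_0$ with
$$\xi(\mathrm{Cof})<p<\xi(\mathrm{Cof})+\delta,\qquad \xi(A(n_0,\infty))>\xi(\mathrm{Cof})-\delta.$$
For each $n$, put $n'=\max(n,n_0)$. From the code we can find $m(n)>n'$ with $\xi(A(n',m(n)))<p$. Then $\xi(A(n',m(n))\setminus\mathrm{Cof})<2\delta$. Since the code is hyperimmune-free, there is a computable $f'\ge m$. It is a scale with $\xi(A_{f'}(n)\setminus\mathrm{Cof})<2\delta$ for all $n$. ∎

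The *$\pi$-expense* of a finite chain is
$$\sum_k\bigl(d_k+\pi(\mathrm{Ex}(D_k))\bigr).$$
A *condition* is a triple $(F,\pi,\varepsilon)$, where $F$ is a node, $\pi$ is tame and $\varepsilon>0$. An infinite chain from $F$ *obeys* the condition if all its finite initial parts have $\pi$-expense below $\varepsilon$.

A condition $(F',\pi',\varepsilon')$ *extends* $(F,\pi,\varepsilon)$ via a finite chain from $F$ to $F'$ if $\pi'\ge\pi$ and that chain has $\pi$-expense at most $\varepsilon-\varepsilon'$. The chain may have no steps. Prefixing it to a chain that obeys the new condition gives a chain that obeys the old one.

**Lemma 9.** *Let $\Gamma$ be a Turing functional and $h$ a computable order. Every condition has an extension with the following property. If a chain obeying the extension has union $G$, and $\Gamma^{y_G}\in2^\omega$, then $C(\Gamma^{y_G}{\upharpoonright}n)<h(n)$ for some $n$.*

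*Proof.* Let the condition be $(F,\pi,\varepsilon)$, and fix a rational $\eta$ with $0<\eta<\varepsilon/20$.

Consider the nodes reachable from $F$ by finite chains of $\pi$-expense below $\varepsilon/2$. Choose one, $F_*$, at which $\rho$ is less than $\eta$ above its infimum over these nodes. Let $c<\varepsilon/2$ be the expense of a chain reaching it, and put $\varepsilon_*=\min(\eta,\varepsilon/2-c)$. Fix a rational $q$ with
$$\rho(F_*)-3\eta<q<\rho(F_*)-2\eta.$$

If a chain from $F_*$ to $F_*D$ has $\pi$-expense below $\varepsilon_*$, then $\rho(F_*D)>\rho(F_*)-\eta$ by the choice of $F_*$. Lemma 6(a) then gives
$$P_{F_*D}(\mathrm{Tm}(D))>q.\tag{9}$$

The measure $\xi_*(B)=\pi(B)+P_{F_*}(B\setminus Z)$ is tame. Choose $L$ and $f$ such that $\xi_*\in\mathcal K:=\mathcal K(L,f,\eta)$.

Call a string $\sigma$ *forcible* if for every $\xi\in\mathcal K$ there is a node $F_*D$, with $D$ nonempty, such that
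$$\xi(\mathrm{Ex}(D))<2\eta,\qquad P_{F_*D}(\mathrm{Tm}(D))>q,\qquad \Gamma^{y_{F_*D}}\succeq\sigma.\tag{10}$$
The last two requirements are c.e., and $\mathrm{Ex}(D)$ is clopen. So the codes of those $\xi\in\mathcal K$ that admit no such $D$ form a $\Pi^0_1$ class, uniformly in $\sigma$. By compactness, emptiness of this class is a c.e. property. Hence the set of forcible strings is c.e.

*Case 1: there is a forcible string of every length.* Then there is a computable sequence of forcible strings $\sigma_n$ with $|\sigma_n|=n$. If $n$ is least with $h(n)\ge k$, then $C(\sigma_n)\le\log_2 k+O(1)$. So we can fix $n$ with $C(\sigma_n)<h(n)$.

Take $D$ satisfying (10) for $\sigma_n$ and $\xi_*$. By (8),
$$d(F_*,D)+\pi(\mathrm{Ex}(D))\le2\xi_*(\mathrm{Ex}(D))+\rho(F_*)-q<7\eta.$$
Since $c+8\eta<\varepsilon$, the condition $(F_*D,\pi,\eta)$ extends the given one. Every path $G$ through $F_*D$ has $\Gamma^{y_G}\succeq\sigma_n$, as required.

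*Case 2: for some $n$, no string of length $n$ is forcible.* For each $\sigma$ of length $n$, use (F3) to choose $\xi_\sigma\in\mathcal K$ that has a hyperimmune-free code and admits no $D$ satisfying (10) for $\sigma$. By Lemma 8, the measure
$$\pi'(B)=\pi(B)+\sum_{|\sigma|=n}\xi_\sigma(B\setminus\mathrm{Cof})$$
is tame. Thus $(F_*,\pi',\varepsilon_*)$ extends the given condition.

Suppose a chain obeying it has union $G$ with $\Gamma^{y_G}\in2^\omega$. Put $\sigma=\Gamma^{y_G}{\upharpoonright}n$. Some node $F_*D$ on the chain, with $D$ nonempty, has $\Gamma^{y_{F_*D}}\succeq\sigma$. This node satisfies (9). By Lemma 8, it also satisfies
$$\xi_\sigma(\mathrm{Ex}(D))\le\xi_\sigma(\mathrm{Cof})+\pi'(\mathrm{Ex}(D))<\eta+\varepsilon_*\le2\eta.$$
So (10) holds, contradicting the choice of $\xi_\sigma$. In this case, therefore, $\Gamma^{y_G}\notin2^\omega$. ∎

**Proof of Theorem C.** Start with the condition consisting of the root, the zero measure and $\varepsilon=1$. Apply Lemma 9 successively to all pairs $(\Gamma,h)$. Between applications, use Lemma 5 to add one block at an expense below half of the current $\varepsilon$, and halve $\varepsilon$.

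Concatenating the finite chains gives an infinite chain whose tail from each condition obeys that condition. In particular, $\sum_kd_k\le1$. Let $G$ be its union and put $y=y_G$. By Lemma 7, $y$ is noncomputable and tt-reducible to a KL-random set. By Lemma 9, $y$ computes no complex set. By (F4), it computes no KL-random set. ∎

## 6. A consequence and two open cases

A set is *partial injective random* if no KL-strategy succeeds on it whose scan order is a fixed computable injection. It is *total injective random* if no total such strategy succeeds (see [BHKM]).

**Corollary.** *Demuth's theorem fails for both partial and total injective randomness.*

*Proof.* Both classes contain $\mathsf{KLR}$, and every partial injective random is total injective random. By Theorem C, it suffices to show that total injective randoms are complex.

A set that is not complex wtt-computes no diagonally noncomputable function [KMS]. Let $J_e$ be consecutive intervals with $|J_e|=2e+1$. If $z$ is not complex, it follows that $\varphi_e(e)$ codes $z{\upharpoonright}J_e$ for infinitely many $e$.

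Reserve capital $2^{-e-1}$ for each $e$. Whenever $\varphi_e(e)$ is found to code a string of length $2e+1$, read $J_e$ and stake that reserve on the string. This is a total strategy with a fixed injective scan order. Each correct prediction returns $2^e$, so it succeeds on $z$. ∎

Two cases are not settled here. One is whether the truth-table form of Demuth's theorem holds with both $x$ and $z$ computably random. The other is whether the Turing-degree form holds for partial permutation randomness.
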